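# A short proof of the decay laws for $A+A\to A$, $A+B\to A$ in dimensions $d\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tribe and Zaboronski found the asymptotic densities of both species in the reaction–diffusion system $A+A\to A$, $A+B\to A$ on $\mathbb Z^d$, $d\ge3$. We give a short, elementary proof of their theorem that uses no correlation inequality. It rests on one martingale, obtained by revealing the $A$ particles according to their starting sites, and on one application of Duhamel's formula, which serves both species. The proof also removes a restriction on the initial law and improves the error exponents.

## 1. Introduction

Particles of types $A$ and $B$ perform independent simple random walks on $\mathbb Z^d$, with jump rates $D_A$ and $D_B$. Each $A$ particle removes each other $A$ particle on its site at rate $\lambda_A$, so a pair coalesces at rate $2\lambda_A$. It also removes each $B$ particle on its site at rate $\lambda_B$. All four rates lie in $(0,\infty)$.

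Let $\xi_t(x)$ and $\eta_t(x)$ be the numbers of $A$ and $B$ particles at $x$ at time $t$. Let $\gamma$ be the probability that simple random walk never returns to its starting point, and put

$$
a(t)=\mathbb E\xi_t(0),\qquad b(t)=\mathbb E\eta_t(0),
$$

$$
p_A=\frac{\gamma D_A}{\gamma D_A+\lambda_A},\qquad
p_B=\frac{\gamma (D_A+D_B)}{\gamma (D_A+D_B)+\lambda_B},\qquad
\theta=\frac{p_B\lambda_B}{p_A\lambda_A}.
$$

**Theorem.** *Let $d\ge3$. Suppose that $(\xi_0(x))_x$ and $(\eta_0(x))_x$ are independent i.i.d. families with positive means and finite moments of all orders. Then there is $c_0\in(0,\infty)$ such that, as $t\to\infty$,*

$$
a(t)=\frac{1}{p_A\lambda_A\,t}\bigl(1+O(t^{-\kappa_1})\bigr),\qquad
b(t)=c_0\,t^{-\theta}\bigl(1+O(t^{-\kappa_2})\bigr)
$$

*for all $0<\kappa_1<\frac{d-2}{d+2}$ and $0<\kappa_2<\frac{d-2}{d+4}$.*

### Previous results

Bramson and Griffeath [2] found the density asymptotics for one instantly coalescing species. Van den Berg and Kesten [11, 12] treated more general coalescence rules by deriving an approximate rate equation, looking back over a time $s$ with $1\ll s\ll t$. Later single-species results include [4, 8, 13]. The two-species system was studied non-rigorously in [5].

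Tribe and Zaboronski [10, Theorem 2] proved the theorem above under the extra assumption that the law of $\xi_0(0)$ is a limit of laws of sums of independent Bernoulli variables. They obtained any $\kappa_1<\frac{d-2}{3d-4}$, with $\kappa_2=\frac1{17}$ for $d=3$ and $\kappa_2=\kappa_1$ for large $d$. Theirs is the only earlier proof that I know of.

### What is new

We keep the look-back strategy of [10, 11, 12], but dispense with the three main technical inputs of [10]:

1. negative association of $\xi_t$, derived from the van den Berg–Kesten–Reimer inequality through a coloured discrete model and three successive limits;
2. a Marcinkiewicz–Zygmund inequality for negatively dependent variables;
3. an $\ell^1$ approximation for the transition kernel of two walks that do not react [11, Lemma 12].

The first two are replaced by a direct martingale estimate (Proposition 4). The third is replaced by the fact that a killed heat kernel is smaller than the free one. This suffices because we bound the pair density from above pointwise and from below on average.

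The conclusion is also stronger. The Bernoulli-sum assumption disappears. The exponents are at least as good as those stated in [10]; for example, any $\kappa_2<\frac17$ works for $d=3$. Finally, our rate equation has a relative error, so $c_0>0$ is automatic. The integration in [10, §4.4] gives $t^\theta b(t)=c_0+O(t^{-\kappa_2})$, and positivity of $c_0$ is not discussed there.

Apart from the standard construction of the process, the only outside result we need is the local central limit theorem.

## 2. Preliminaries

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $d$, the rates, the initial laws and any fixed exponents. We write $O(t^{-\infty})$ for a quantity that is $O(t^{-k})$ for every $k$.

Let $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$, and let $P_t=e^{t\Delta}$ have kernel $g_t(x-y)$. The local central limit theorem [6, Chapter 2] gives, for fixed $D,C_1>0$,

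$$
\sup_x g_{Dt}(x)\le Ct^{-d/2},\qquad
g_{Dt}(x)\ge ct^{-d/2}\quad\text{if } t\ge\tfrac12,\ |x|\le C_1\sqrt t. \tag{1}
$$

As in [10], the process is constructed from Poisson clocks. Number the particles at each site. There are independent clocks for the instructions "particle $i$ at $x$ jumps to $y$" and "particle $i$ at $x$ is removed by the $A$ particle $j$ at $x$". A ring is ignored if the particles it names are absent.

The resulting Markov process is translation invariant and is dominated by independent walks. The factorial moments of independent walks solve heat equations, so every moment of $\xi_t(x)$ and $\eta_t(x)$ is bounded uniformly in $t$ and $x$. This justifies the generator computations below.

### 2.1 Comparison and layering

A *field* is a bounded measurable function $V_t(x)\ge0$. An *$A$-system in the field $V$* evolves like $\xi$, except that each particle at $x$ is also killed at rate $V_t(x)$. To construct it, attach to each $(i,x)$ a unit Poisson process of points $(t,v)\in[0,\infty)^2$, and kill particle $i$ at $x$ at time $t$ if $v\le V_t(x)$. Non-zero fields will be used only for finite systems.

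The first lemma is the usual basic coupling [7].

**Lemma 1.** *Let $\xi,\xi'$ be $A$-systems in deterministic fields $V,V'$, driven by the same clocks, with initial second moments bounded over $\mathbb Z^d$. Then, pointwise on $\mathbb Z^d$,*

$$
\mathbb E(\xi'_t-\xi_t)^+\le P_{D_At}\,\mathbb E(\xi'_0-\xi_0)^+
+\int_0^t P_{D_A(t-u)}\bigl[(V_u-V'_u)^+\,\mathbb E\xi_u\bigr]\,du. \tag{2}
$$

*In particular, deleting initial particles or increasing the field can only decrease the system.*

*Proof.* Put $\delta=\xi'-\xi$. Transitions made by both systems leave $\delta$ unchanged. The other transitions act as follows.

- A jump from $x$ to $y$ in $\xi'$ alone has rate $D_A\delta^+(x)/2d$. It lowers $\delta^+(x)$ by one and raises $\delta^+(y)$ by at most one.
- A jump from $x$, or a coalescence at $x$, in $\xi$ alone requires $\delta(x)<0$, so it does not raise $\delta^+$ anywhere. Nor does a coalescence or killing in $\xi'$ alone.
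- A killing at $x$ in $\xi$ alone raises $\delta^+(x)$ only if $\xi'(x)\ge\xi(x)$. Its rate is then $(V-V')^+(x)\,\xi(x)$.

Hence $\partial_t\mathbb E\delta_t^+\le D_A\Delta\,\mathbb E\delta_t^++(V_t-V'_t)^+\mathbb E\xi_t$, which integrates to (2). ∎

Next we build a system in layers, letting earlier particles kill later ones. Such priority rules are standard for coalescing walks; see for example [9].

**Lemma 2.** *Let $\chi_1,\dots,\chi_J$ be finite configurations and $V^0$ a field. Given the whole trajectories of $\xi^1,\dots,\xi^{j-1}$, let $\xi^j$ be an $A$-system started from $\chi_j$ in the field*

$$
V^{j-1}=V^0+2\lambda_A(\xi^1+\dots+\xi^{j-1}).
$$

*Then $\sum_j\xi^j$ is an $A$-system started from $\sum_j\chi_j$ in the field $V^0$.*

*Proof.* The layers together form a Markov chain. Each particle walks and is killed at rate $V^0$. Each pair on a common site loses one member at rate $2\lambda_A$, namely the one in the later layer if their layers differ. Now forget the layers. ∎

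### 2.2 Moment equations

We treat both species together. Fix $*\in\{A,B\}$ and set

$$
(\zeta,n,\iota)=\begin{cases}(\xi,a,1)&\text{if } *=A,\\ (\eta,b,0)&\text{if } *=B,\end{cases}
\qquad D=D_A+D_*,\qquad \mu=(1+\iota)\lambda_* .
$$

The quantities

$$
N_t(y,x)=\zeta_t(y)\bigl(\xi_t(x)-\iota 1_{x=y}\bigr),\qquad
N_t(y,x,x')=N_t(y,x)\bigl(\xi_t(x')-\iota1_{x'=y}-1_{x'=x}\bigr)
$$

count ordered pairs and triples of distinct particles at the given sites, the first of type $*$ and the others of type $A$. Let $\rho_t(x)=\mathbb EN_t(0,x)$ and $\tau_t(x,x')=\mathbb EN_t(0,x,x')$.

The members of a pair walk independently. The pair is destroyed when they react with each other, or when a third particle removes one of them. Therefore

$$
n'(t)=-\lambda_*\rho_t(0),\qquad
\partial_t\rho_t=(D\Delta-\mu1_{\{0\}})\rho_t-R_t, \tag{3}
$$

where $R_t(x)=\lambda_*\tau_t(x,0)+\lambda_A\tau_t(x,x)\ge0$. In particular, $n$ is non-increasing.

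Reactions only destroy pairs and triples, so $\mathbb EN_t(y,x)$ and $\mathbb EN_t(y,x,x')$ are subsolutions of the heat equations for two and three independent walks. Also, each $N_r$ is at most the product of the corresponding occupation numbers. Hence

$$
\begin{aligned}
\rho_{r+s}(x)&\le \mathbb E\bigl[P_{D_*s}\zeta_r(0)\;P_{D_As}\xi_r(x)\bigr],\\
\tau_{r+s}(x,x')&\le \mathbb E\bigl[P_{D_*s}\zeta_r(0)\;P_{D_As}\xi_r(x)\;P_{D_As}\xi_r(x')\bigr].
\end{aligned} \tag{4}
$$

Summing $\mathbb EN_r(y,x)=\rho_r(x-y)$ against $g_{D_*s}(y)g_{D_As}(x)$ gives the identity

$$
P_{Ds}\rho_r(0)=\mathbb E\bigl[P_{D_*s}\zeta_r(0)\;P_{D_As}\xi_r(0)\bigr]-\iota\,a(r)\,g_{Ds}(0). \tag{5}
$$

Let $S$ be a rate $D$ walk, and let $\ell_s$ be the time it spends at $0$ up to time $s$. The semigroup generated by $D\Delta-\mu1_{\{0\}}$ is

$$
Q_sf(x)=\mathbb E_x\bigl[e^{-\mu\ell_s}f(S_s)\bigr],
$$

so $0\le Q_sf\le P_{Ds}f$ for $f\ge0$. When $S_0=0$, the variable $\ell_\infty$ is exponential with rate $\gamma D$. Thus $\mathbb E_0e^{-\mu\ell_\infty}=\gamma D/(\gamma D+\mu)=p_*$, and by (1),

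$$
0\le Q_s1(0)-p_*\le\mu\,\mathbb E_0[\ell_\infty-\ell_s]\le Cs^{1-d/2}. \tag{6}
$$

## 3. Crude bounds

**Lemma 3.** *For $t\ge1$ we have $c/t\le a(t)\le C/t$ and $b(t)\ge ct^{-C}$.*

*Proof. Lower bound on $a$.* For small $u>0$, delete initial particles to leave an i.i.d. Bernoulli($u$) configuration. The smaller system has $\rho_0\le u^2$, so by (3) it has $\rho_t\le u^2$ at all times. By (3) and Lemma 1, $a(t)\ge u-\lambda_Au^2t$. For large $t$, take $u=1/(2\lambda_At)$. Smaller $t$ are covered because $a$ is non-increasing.

*Upper bound on $a$.* We follow the box argument of [2]. Let $L=L(t)=\lceil(2/a(t))^{1/d}\rceil$, so that $2\le L^da(t)\le C$. Put $T=L^2$, and tile $\mathbb Z^d$ by cubes $\Gamma$ of side $L$.

Consider a system of just two $A$ particles, started in one cube with displacement $z$. In the notation of §2.2 with $*=A$, they coalesce by time $T$ with probability

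$$
\mathbb E_z[1-e^{-\mu\ell_T}]
=\mu\int_0^T\mathbb E_z\bigl[1_{S_u=0}\,e^{-\mu(\ell_T-\ell_u)}\bigr]du
\ge\mu p_A\int_{T/2}^T g_{Du}(z)\,du\ge q,
$$

where $q=cL^{2-d}$ by (1).

Let $h_\chi(x)$ be the mean number of particles at $x$ at time $T$, starting from a finite configuration $\chi$. Lemmas 1 and 2 give $h_{\chi+\chi'}\le h_\chi+h_{\chi'}$. By (2), the system restarted from $\xi_t$ is the $L^1$ limit of those restarted from its restrictions to finite unions of cubes. Hence

$$
a(t+T)\le\sum_\Gamma\mathbb E\,h_{\xi_t1_\Gamma}(x)\qquad\text{for every }x.
$$

Sum this over $x$ in one cube $\Gamma_0$ and use translation invariance. Then split the $H$ particles in $\Gamma_0$ into pairs and at most one singleton. Since $\mathbb EH=L^da(t)\ge2$, we get

$$
L^da(t+T)\le\mathbb E\sum_{x\in\mathbb Z^d}h_{\xi_t1_{\Gamma_0}}(x)
\le\mathbb E\Bigl[H-q\,\frac{H-1}2\Bigr]\le\Bigl(1-\frac q4\Bigr)L^da(t).
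$$

As $L^da(t)\le C$, this implies $1/a(t+L^2)\ge1/a(t)+cL^2$.

Define $t_0=0$ and $t_{k+1}=t_k+L(t_k)^2$. Then $t_k\to\infty$ and $1/a(t_k)\ge ct_k$. For $t\in[t_k,t_{k+1}]$ we conclude that

$$
t\le t_k+L(t_k)^d\le C/a(t_k)\le C/a(t).
$$

*Lower bound on $b$.* Given $\xi$, each $B$ particle is a walk killed at rate $\lambda_B\xi$. Let $Y$ be an independent rate $D_B$ walk. Translation invariance and Jensen's inequality give

$$
b(t)=b(0)\,\mathbb E\exp\Bigl(-\lambda_B\int_0^t\xi_u(Y_u)\,du\Bigr)
\ge b(0)\exp\Bigl(-\lambda_B\int_0^ta(u)\,du\Bigr)\ge ct^{-C}. \qquad ∎
$$

## 4. Concentration of the $A$ particles

Whatever path a single particle follows, it kills on average at most $2\lambda_A\int_0^ra=O(\log r)$ particles of later layers by time $r$. Revealing its path therefore has little effect on the expected final configuration. The next proposition makes this precise.

**Proposition 4.** *Let $\Lambda\subset\mathbb Z^d$ be finite, let $m\ge1$ be an integer, and let $\tilde\xi$ be the $A$-system started from $(\xi_0\wedge m)1_\Lambda$. For $r\ge0$ and a probability mass function $f$ on $\mathbb Z^d$, put*

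$$
F=\sum_xf(x)\tilde\xi_r(x),\qquad K=m\|f\|_\infty\Bigl(1+2\lambda_A\int_0^ra(u)\,du\Bigr).
$$

*Then, for $0<\varepsilon\le\frac1{12}$,*

$$
\mathbb P\bigl(|F-\mathbb EF|\ge14\,\varepsilon\,a(r)\bigr)\le2\exp\bigl(-\varepsilon^2a(r)/K\bigr).
$$

*Proof.* Write $\Lambda=\{x_1,\dots,x_J\}$. Build $\tilde\xi$ as in Lemma 2, with $V^0=0$ and with layer $j$ consisting of the particles that start at $x_j$. There are at most $m$ of these. Let $\mathbb E_j$ denote conditional expectation given the trajectories of the first $j$ layers. Put $Z_j=\sum_xf(x)\xi^j_r(x)$, so that $F=\sum_jZ_j$ and $0\le Z_j\le K$.

For a deterministic field $V$, run an $A$-system in $V$ from the random initial particles at $x_{j+1},\dots,x_J$. Let $U_j(V)$ be the expected sum of $f$ over its particles at time $r$. By Lemma 2 and independence of the initial occupation numbers,

$$
\mathbb E_jF=Z_1+\dots+Z_j+U_j(V^j).
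$$

The martingale increments are therefore

$$
X_j:=\mathbb E_jF-\mathbb E_{j-1}F=Z_j-I_j-G_j,
$$

where

$$
I_j=U_j(V^{j-1})-U_j(V^j),\qquad G_j=U_{j-1}(V^{j-1})-U_j(V^{j-1}).
$$

Both $I_j$ and $G_j$ are non-negative by Lemma 1. The same lemma shows that the systems defining $U_j$ have mean at most $a(u)$ at every site at time $u$. Since $\sum_x(V^j_u-V^{j-1}_u)(x)\le2\lambda_Am$ and $P_t$ preserves total mass, (2) gives

$$
I_j\le2\lambda_Am\|f\|_\infty\int_0^ra(u)\,du\le K.
$$

The variable $G_j$ is determined by the first $j-1$ layers, and $\mathbb E_{j-1}X_j=0$. So $\mathbb E_{j-1}(Z_j-I_j)=G_j\ge0$. It follows that $|X_j|\le2K$ and

$$
\mathbb E_{j-1}X_j^2\le\mathbb E_{j-1}(Z_j-I_j)^2\le K\,\mathbb E_{j-1}(Z_j+I_j)\le2K\,\mathbb E_{j-1}Z_j. \tag{7}
$$

What remains is the usual exponential martingale argument with a self-bounded variance (compare [1, 3]). Fix a sign and let $w_j=(\pm\varepsilon X_j-6\varepsilon^2Z_j)/K$. Then $|w_j|\le1$, and by (7),

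$$
\mathbb E_{j-1}w_j^2\le(4\varepsilon^2+72\varepsilon^4)\,\mathbb E_{j-1}Z_j/K\le-\mathbb E_{j-1}w_j .
$$

Since $e^w\le1+w+w^2$ for $|w|\le1$, we have $\mathbb E_{j-1}e^{w_j}\le1$. Hence $\mathbb E\exp(\sum_jw_j)\le1$.

By Markov's inequality, outside an event of probability at most $2e^{-\varepsilon^2a(r)/K}$ we have $\sum_jw_j<\varepsilon^2a(r)/K$ for both signs. As $\mathbb EF\le a(r)$, this gives

$$
|F-\mathbb EF|<\varepsilon\bigl(6F+a(r)\bigr)\le\tfrac12|F-\mathbb EF|+7\varepsilon a(r). \qquad ∎
$$

**Corollary 5.** *Let $s=t^\alpha$, and suppose $0<2\beta<\alpha d/2-1$. Define*

$$
\phi_r(x)=\frac{P_{D_As}\xi_r(x)}{a(r)}-1 .
$$

*Then $\mathbb P(|\phi_r(x)|>t^{-\beta})=O(t^{-\infty})$, uniformly in $x$ and $r\in[t/2,t]$.*

*Proof.* We may take $x=0$. Choose $\sigma>0$ with $2\beta+\sigma<\alpha d/2-1$. Apply Proposition 4 with $f=g_{D_As}$, $m=\lceil t^\sigma\rceil$ and $\varepsilon=t^{-\beta}/15$. By (1) and Lemma 3, $K\le Ct^{\sigma-\alpha d/2}\log t$. So $\varepsilon^2a(r)/K$ grows at least like a positive power of $t$, uniformly in $\Lambda$.

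It remains to undo the truncation. By (2), the difference $F'=P_{D_As}\xi_r(0)-F$ is non-negative, and

$$
\mathbb EF'\le\mathbb E(\xi_0(0)-m)^++a(0)\,P_{D_A(r+s)}1_{\Lambda^c}(0).
$$

This is $O(t^{-\infty})$ if $\Lambda$ is chosen large enough, because $\xi_0(0)$ has all moments. Markov's inequality gives $\mathbb P(|F'-\mathbb EF'|\ge\varepsilon a(r))=O(t^{-\infty})$. The claim follows from

$$
a(r)\phi_r(0)=(F-\mathbb EF)+(F'-\mathbb EF'). \qquad ∎
$$

## 5. The rate equations

**Proposition 6.** *Let $\alpha=\frac4{d+2}$ if $*=A$, and $\alpha=\frac6{d+4}$ if $*=B$. For every $0<\kappa<1-\alpha$,*

$$
n'(t)=-p_*\lambda_*\,a(t)\,n(t)\bigl(1+O(t^{-\kappa})\bigr).
$$

*Proof.* The following argument is applied first with $*=A$ and then with $*=B$. Let $t$ be large, and put $s=t^\alpha$ and $\beta=\kappa/(1+\iota)$. The choice of $\alpha$ gives

$$
\frac{\alpha d}2-1=\frac{2(1-\alpha)}{1+\iota}.
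$$

So Corollary 5 applies, and each of $s/t$, $ts^{-d/2}$ and $s^{1-d/2}$ is at most $t^{-\kappa}$.

**Step 1: factorisation.** Let $r\in[t/2,t]$ and $W=P_{D_*s}\zeta_r(0)$, so that $\mathbb EW=n(r)$. The moments of $W$ are bounded. By Lemma 3, each moment of $\phi_r(x)$ grows at most polynomially in $t$, and $n(r)\ge ct^{-C}$.

Split each expectation below according to whether $|\phi_r(x)|\le t^{-\beta}$. By Cauchy–Schwarz and Corollary 5, the exceptional event contributes $O(t^{-\infty})$. Thus

$$
\mathbb E\bigl[W|\phi_r(x)|^k\bigr]\le Ct^{-k\beta}n(r)\quad(k=1,2),\qquad
\mathbb E\bigl[\phi_r(x)^2\bigr]\le Ct^{-2\beta}.
$$

It follows that $\mathbb E[W\phi_r(x)]=O(t^{-\kappa}n(r))$. For $*=B$ this is the case $k=1$. For $*=A$ we have $W=a(r)(1+\phi_r(0))$ and $\mathbb E\phi_r(x)=0$, so

$$
\mathbb E[W\phi_r(x)]=a(r)\,\mathbb E[\phi_r(0)\phi_r(x)]=O(t^{-2\beta}a(r)).
$$

Now substitute $P_{D_As}\xi_r=a(r)(1+\phi_r)$ into (4) and (5), and note that $g_{Ds}(0)\le Cs^{-d/2}\le Ct^{-\kappa}a(r)$. Uniformly in $r\in[t/2,t]$, we obtain

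$$
\sup_x\rho_{r+s}(x)\le a(r)n(r)(1+Ct^{-\kappa}), \tag{8}
$$

$$
P_{Ds}\rho_r(0)\ge a(r)n(r)(1-Ct^{-\kappa}), \tag{9}
$$

$$
\sup_xR_{r+s}(x)\le Ct^{-2}n(r). \tag{10}
$$

**Step 2: the densities vary slowly.** We claim that

$$
n(t-2s)=n(t)\bigl(1+O(s/t)\bigr),\qquad a(t-2s)=a(t)\bigl(1+O(s/t)\bigr). \tag{11}
$$

By Lemma 3 we can fix an integer $J\ge3$ with $(s/t)^{J-3}=O(n(t))$. Take $t$ so large that $Js\le t/2$. By (3) and (8), $-n'(u)\le Cn(u-s)/t$ for $u\in[t/2+s,t]$. Integrating, and writing $\omega=CJs/t$, we get

$$
n(t-js)\le n(t)+\omega\,n\bigl(t-(j+1)s\bigr)\qquad(2\le j<J).
$$

Iteration gives

$$
n(t)\le n(t-2s)\le\frac{n(t)}{1-\omega}+\omega^{J-2}n(0)=n(t)\bigl(1+O(s/t)\bigr).
$$

This is the first claim in (11). For $*=A$ the second claim is the same. For $*=B$ it follows from Lemma 3 and $a'(t)=O(t^{-2})$, which is known from the case $*=A$.

**Step 3: Duhamel's formula.** Write $a=a(t)$, $n=n(t)$ and $M=\sup_x\rho_{t-s}(x)$. Use (8) with $r=t-2s$, (9) with $r=t-s$, and (11). They give

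$$
an(1-Ct^{-\kappa})\le P_{Ds}\rho_{t-s}(0)\le M\le an(1+Ct^{-\kappa}). \tag{12}
$$

Solving (3) over $[t-s,t]$ yields

$$
\rho_t(0)=M\,Q_s1(0)-Q_s(M-\rho_{t-s})(0)-\int_0^sQ_uR_{t-u}(0)\,du .
$$

The first term equals $p_*an(1+O(t^{-\kappa}))$ by (6) and (12). In the second term $M-\rho_{t-s}\ge0$, so (12) gives

$$
0\le Q_s(M-\rho_{t-s})(0)\le P_{Ds}(M-\rho_{t-s})(0)\le Ct^{-\kappa}an .
$$

By (10), (11) and Lemma 3, the integral lies between $0$ and $Cst^{-2}n\le Ct^{-\kappa}an$.

Hence $\rho_t(0)=p_*an(1+O(t^{-\kappa}))$. Since $n'(t)=-\lambda_*\rho_t(0)$, the proposition follows. ∎

**Proof of the Theorem.** For $*=A$ we have $1-\alpha=\frac{d-2}{d+2}$, and Proposition 6 reads

$$
\frac{d}{dt}\frac1{a(t)}=p_A\lambda_A+O(t^{-\kappa_1}).
$$

Since $\kappa_1<1$, integration gives the asymptotics of $a$.

For $*=B$ we have $1-\alpha=\frac{d-2}{d+4}$. Combine Proposition 6 with the asymptotics of $a$, taking $\kappa_1=\kappa_2$:

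$$
\frac{d}{dt}\log\bigl(t^\theta b(t)\bigr)
=\frac\theta t-p_B\lambda_B\,a(t)\bigl(1+O(t^{-\kappa_2})\bigr)=O(t^{-1-\kappa_2}).
$$

The right side is integrable at infinity. So $\log(t^\theta b(t))$ converges to a finite limit $\log c_0$, with error $O(t^{-\kappa_2})$. ∎

## References

1. S. Boucheron, G. Lugosi and P. Massart, A sharp concentration inequality with applications, *Random Structures Algorithms* 16 (2000), 277–292.
2. M. Bramson and D. Griffeath, Asymptotics for interacting particle systems on $\mathbb Z^d$, *Z. Wahrsch. Verw. Gebiete* 53 (1980), 183–196.
3. D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975), 100–118.
4. J. Hermon, S. Li, D. Yao and L. Zhang, Mean field behavior during the Big Bang regime for coalescing random walks, arXiv:2105.11585.
5. P. L. Krapivsky, E. Ben-Naim and S. Redner, Kinetics of heterogeneous single-species annihilation, *Phys. Rev. E* 50 (1994), 2474.
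6. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
7. T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
8. J. Lukins, R. Tribe and O. Zaboronski, Multi-point correlations for two-dimensional coalescing or annihilating random walks, *J. Appl. Probab.* 55 (2018), 1158–1185.
9. R. I. Oliveira, On the coalescence time of reversible random walks, *Trans. Amer. Math. Soc.* 364 (2012), 2109–2128.
10. R. Tribe and O. Zaboronski, $A+A\to A$, $B+A\to A$, arXiv:2407.18212 (2024).
11. J. van den Berg and H. Kesten, Asymptotic density in a coalescing random walk model, *Ann. Probab.* 28 (2000), 303–352; also CWI report PNA-R9815 (1998).
12. J. van den Berg and H. Kesten, Randomly coalescing random walk in dimension $\ge3$, in *In and Out of Equilibrium*, Progr. Probab. 51, Birkhäuser, 2002, 1–45.
13. J. Yu, Sharp asymptotics for $N$-point correlation functions of coalescing heavy-tailed random walks, arXiv:2505.05000 (2025).
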